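\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
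\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sym}[1]{\langle #1\rangle}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\diag}{diag}

\title[Reductive groups over local rings of length two]
{Reductive groups over local rings of length two via phase functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C15, 20G25; Secondary 20E42, 11F80}
\keywords{Reductive group, finite local ring, Witt vectors, group algebra,
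Onn's conjecture, Clifford group, lifting of representations}


\begin{document}

\begin{abstract}
We prove that \(\bG(\WW_2(\F_q))\) and \(\bG(\F_q[t]/t^2)\) have isomorphic
complex group algebras for every reductive group scheme \(\bG\) and every
finite field \(\F_q\). This removes the hypothesis of very good characteristic
from a theorem of Stasinski and Vera-Gajardo. More generally, if \(\fo\) is a
finite local principal ideal ring of length \(r+1\geq2\), then the group
algebra of \(\bG(\fo)\) depends only on the quotient of \(\fo\) of length
\(r\). The proof describes the elements of \(\bG(\WW_2(\F_q))\) by phase
functions on the dual Lie algebra, as one does for Clifford groups. The same
description shows that every homomorphism from an orientable surface group to
\(\bG(\F_q)\) lifts modulo \(p^2\), and it decides the corresponding question
for local Galois groups.
\end{abstract}

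\maketitle

\section{Introduction}\label{sec:intro}

Let \(\F_q\) be a finite field of characteristic \(p\), let
\(\WW=\WW(\F_q)\) be its ring of Witt vectors, and let \(\bG\) be a reductive
group scheme over \(\WW\). Up to isomorphism, there are two commutative local
rings of length two with residue field \(\F_q\), namely
\[
\F_q[t]/t^2
\qquad\text{and}\qquad
\WW_2:=\WW/p^2\WW.
\]
If \(\fo\) is either of them and \(\fg_0\) is the Lie algebra of the special
fiber of \(\bG\), reduction modulo the maximal ideal gives an exact sequence
\begin{equation}\label{eq:intro-extension}
1\longrightarrow\fg_0\longrightarrow\bG(\fo)
\longrightarrow\bG(\F_q)\longrightarrow1.
\end{equation}
It splits for \(\fo=\F_q[t]/t^2\). For \(\fo=\WW_2\) and semisimple \(\bG\),
it splits only in exceptional cases \cite{Vasiu}. The problem solved here is
whether one always has
\begin{equation}\label{eq:intro-main}
\C[\bG(\WW_2)]\cong\C[\bG(\F_q[t]/t^2)],
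\end{equation}
that is, whether the two groups have the same number of irreducible
representations in each dimension.

The problem goes back to Onn's conjecture that the group algebra of
\(\GL_n(\fo)\), for a finite local principal ideal ring \(\fo\), depends only
on the length of \(\fo\) and its residue field \cite{Onn}. For other reductive
groups this fails in length four: Hassain and Singla showed that
\(\SL_2(\Z/16\Z)\) and \(\SL_2(\F_2[t]/t^4)\) have different group algebras
\cite{HassainSingla}. For a fixed group and a fixed length, Hadas proved the
comparison between Witt vectors and truncated polynomials when \(p\) is
sufficiently large \cite{Hadas}. In length two, Singla established
\eqref{eq:intro-main} for \(\GL_n\), and for classical groups with
restrictions on \(p\) \cite{Singla2010,Singla2012}. Stasinski and Vera-Gajardo
proved it for reductive groups over \(\Z\) when \(p\) is very good
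\cite{StasinskiVeraGajardo}, and Stasinski then treated \(\SL_n\) with
\(p\mid n\) \cite{Stasinski}. To our knowledge the general case has remained
open, including the symplectic and orthogonal families for \(p=2\) and the
exceptional groups at their bad primes.
Corollary~\ref{cor:length-two} proves \eqref{eq:intro-main} with no hypothesis
on \(\bG\) or \(p\).

Our method comes from Galindo's comparison of a projective Clifford group with
a split affine symplectic group \cite{Galindo}. An element of the Clifford
group is a pair \((T,\lambda)\), where \(T\) is symplectic and \(\lambda\) is a
phase function that records the action on the lines spanned by the Weyl
operators. Galindo converts a representation \(\rho\) of the split group into
one of the Clifford group by letting \((T,\lambda)\) act on the \(v\)-weight
space as \(\lambda(v)\rho(T)\). The projective \(n\)-qubit Clifford group is a
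quotient of \(\Sp_{2n}(\Z/4\Z)\); see \cite{BCRR}. This suggests looking for
such a description of all of \(\bG(\WW_2)\). Theorem~\ref{thm:pair} provides
one. It constructs an embedding
\begin{equation}\label{eq:intro-pairs}
\bG(\WW_2)\hookrightarrow\bG(\F_q)\ltimes\Map(\fg_0^*,U(1)),
\qquad
g\longmapsto(\bar g,\lambda_g),
\end{equation}
under which the kernel of \eqref{eq:intro-extension} corresponds to the
characters of \(\fg_0^*\).

No Weyl operators are available here, so the main task is to attach a line to
each linear form \(\xi\) on the Lie algebra. Every Borel subgroup whose
nilradical is killed by \(\xi\) gives a candidate. Such Borel subgroups are
also used in \cite{StasinskiVeraGajardo}, together with structural results on
the stabilizer of \(\xi\) that need the hypothesis on \(p\). We use all of them
at once. They form a convex set of chambers in the spherical building, and
Proposition~\ref{prop:transitivity} identifies their lines coherently by a
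computation in \(\SL_2\). Nothing about the stabilizer is needed, and the
argument is uniform in the root system.

We draw two kinds of conclusions from \eqref{eq:intro-pairs}.

\smallskip
\noindent\emph{Group algebras and irreducible representations.}
Let \(\fo\) and \(\fo'\) be local principal ideal rings of length
\(r+1\geq2\) with residue field \(\F_q\) and maximal ideals \(\fm\) and
\(\fm'\). Theorem~\ref{thm:group-algebra} shows that
\[
\fo/\fm^r\cong\fo'/\fm'^{\,r}\ \text{ as \(\WW\)-algebras}
\quad\Longrightarrow\quad
\C[\bG(\fo)]\cong\C[\bG(\fo')].
\]
The case \(r=1\) is \eqref{eq:intro-main}. For \(r>1\) this gives cases of
Onn's conjecture in every length, although not the whole conjecture. The
isomorphism is defined over \(\Z[1/p]\) for odd \(p\), and over \(\Z[1/2,i]\)
for \(p=2\). Theorem~\ref{thm:irreducibles} extends each character of
\(\fg_0\) to its inertia subgroup in \(\bG(\WW_2)\), and expresses the
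irreducible characters of \(\bG(\WW_2)\) through coadjoint orbits and ordinary
characters of their stabilizers.

\smallskip
\noindent\emph{Lifting modulo \(p^2\).}
By Theorem~\ref{thm:surface}, every homomorphism from the fundamental group of
a closed orientable surface to \(\bG(\F_q)\) lifts to \(\bG(\WW_2)\). In
particular, commuting pairs lift to commuting pairs.
Theorem~\ref{thm:galois} proves the same for the absolute Galois group of any
nonarchimedean local field when \(p\) is odd, and gives a necessary and
sufficient condition when \(p=2\).

For \(\GL_n\), the local Galois statement is due to B\"ockle \cite{Bockle},
and Conti, Demarche, and Florence treat surface groups and local Galois groups
together \cite{ContiDemarcheFlorence}. For general reductive groups, lifts of
local Galois representations to characteristic zero are studied in
\cite{BooherCotnerTang}, with restrictions on \(p\) and for fields of residue
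characteristic different from \(p\), and in \cite{PaskunasQuast}, where the
coefficient ring may be ramified. A lift to a ramified coefficient ring does
not yield a lift to \(\WW_2\).

\smallskip
Section~\ref{sec:prelim} introduces the group of pairs and collects the facts
on root data and flags that we need. Section~\ref{sec:pairs} constructs the
embedding \eqref{eq:intro-pairs}. Section~\ref{sec:algebras} derives the
isomorphisms of group algebras and the character formula, and
Section~\ref{sec:lifting} proves the lifting theorems.

\section{Preliminaries}\label{sec:prelim}

All local rings are commutative. A reductive group scheme is a smooth affine
group scheme whose geometric fibers are connected and reductive. We do not
assume that \(\bG\) is split. A bar denotes reduction to the residue field.

\subsection{Congruence kernels and the group of pairs}\label{subsec:kernels}

Let \(\fo\) be a finite local \(\WW\)-algebra with residue field \(\F_q\), and
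let \(\delta\) be a nonzero element of the maximal ideal that is annihilated by
the maximal ideal. By smoothness, \(\bG(\fo)\to\bG(\fo/\delta\fo)\) is
surjective, and its kernel is isomorphic to the additive group of \(\fg_0\). We
write this isomorphism as \(X\mapsto1+\delta X\). It is functorial in the group
scheme and satisfies
\[
g(1+\delta X)g^{-1}=1+\delta\Ad(\bar g)X
\qquad(g\in\bG(\fo)).
\]

Put \(V:=\fg_0^*=\Hom_{\F_q}(\fg_0,\F_q)\), with the coadjoint action of
\(\bG(\F_q)\), and fix a nontrivial character \(\psi:\F_q\to U(1)\). The
pairing \((\xi,X)\mapsto\psi(\xi(X))\) identifies each of \(V\) and \(\fg_0\)
with the character group of the other. We write
\(\psi_X(\xi):=\psi(\xi(X))\). With the product used in
\cite[Section~2.2]{Galindo}, the set
\[
\cP:=\{(T,\lambda):T\in\bG(\F_q),\ \lambda\in\Map(V,U(1))\}
\]
is a group:
\[
(T,\lambda)(S,\mu):=(TS,\lambda^S\mu),
\qquad
\lambda^S(\xi):=\lambda(S\xi).
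\]
The split group \(\bG(\F_q[t]/t^2)\) is the subgroup of pairs in which
\(\lambda\) is a character, by means of \(T(1+tX)\mapsto(T,\psi_X)\).

\subsection{Root data}\label{subsec:roots}

Let \(k\) be an algebraic closure of \(\F_q\), and put
\[
R:=\WW(k)/p^2\WW(k),
\qquad
\fg:=\fg_0\otimes_{\F_q}k.
\]
Then \(\bG(\WW_2)\subseteq\bG(R)\) and \(V\subseteq\fg^*\). For \(a\in k\), let
\([a]\in R\) be the Teichm\"uller lift, and abbreviate \(p[a]\) to \(pa\). The
map \(a\mapsto pa\) is an additive isomorphism \(k\to pR\). As above, the
kernel of \(\bG(R)\to\bG(k)\) is \(K:=\{1+pX:X\in\fg\}\).

Since \(R\) is strictly henselian, \(\bG_R\) is split, and it is the base
change of a Chevalley group over \(\Z\) \cite[Sections~5 and~6]{Conrad}. Fix a
pinning, with maximal torus \(\bT\), Borel subgroup \(\bB=\bT\bU\), positive
roots \(\Phi^+\), cocharacter lattice \(Y\), and Weyl group \(W\). The Lie
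algebras of \(\bT,\bB,\bU\) over \(k\) are \(\ft=Y\otimes k\), \(\fb\), and
\(\fu\). For a root \(\beta\), put \(h_\beta:=\beta^\vee\otimes1\in\ft\); this
element may be zero.

For a simple root \(\alpha\) with reflection \(s\), the pinning gives a
homomorphism \(\iota_\alpha:\SL_2\to\bG_R\). It sends \(\diag(u,u^{-1})\) to
\(\alpha^\vee(u)\), and the upper unitriangular matrices into \(\bU\). Set
\[
n_s:=\iota_\alpha\begin{pmatrix}0&1\\-1&0\end{pmatrix}\in\bG(R).
\]
These elements satisfy the braid relations \cite{Tits}, already in the
Chevalley group over \(\Z\). Hence, writing \(|w|\) for the length of \(w\),
there are representatives \(n_w\in\bG(R)\) of the elements of \(W\) such that
\begin{equation}\label{eq:tits}
n_{ww'}=n_wn_{w'}\quad\text{if }|ww'|=|w|+|w'|,
\qquad
n_s^2=\alpha^\vee(-1).
\end{equation}
The inversion sets \(N(w):=\Phi^+\cap w(-\Phi^+)\) satisfy
\begin{equation}\label{eq:inversions}
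N(ww')=N(w)\sqcup wN(w')\quad\text{if }|ww'|=|w|+|w'|.
\end{equation}

Define a homomorphism \(\lg:R^\times\to k\) by \(u=[\bar u](1+p\lg u)\). It
induces a homomorphism
\[
\lg:\bB(R)\longrightarrow\bT(R)=Y\otimes R^\times\longrightarrow\ft,
\]
whose restriction to \(\bT(R)\) is \(W\)-equivariant. For \(Z\in\fb\), the
element \(\lg(1+pZ)\) is the \(\ft\)-component of \(Z\). For odd \(p\), the
unit \(-1\) is a Teichm\"uller lift, while for \(p=2\) it equals \(1+2\).
Therefore
\begin{equation}\label{eq:log-minus-one}
\lg\alpha^\vee(-1)=
\begin{cases}
0,&p\neq2,\\
h_\alpha,&p=2.
\end{cases}
\end{equation}

Some statements are sharper under the following condition:
\begin{equation}\label{eq:star}
\text{\(p\) is odd, or some \(\eta\in Y\) satisfies
\(\langle\alpha,\eta\rangle=1\) for all simple roots \(\alpha\).}
\tag{\(*\)}
\end{equation}
Such an \(\eta\) is a twisting element in the sense of \cite{BuzzardGee}. It
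exists for \(\GL_n\), for \(\GSp_{2n}\), and for every adjoint group. Define an
additive group \(\Lambda\subseteq R\) and a ring \(\cO\subseteq\C\) by
\[
(\Lambda,\cO):=
\begin{cases}
(pR,\ \Z[1/p]),&\text{if \eqref{eq:star} holds},\\
(R,\ \Z[1/2,i]),&\text{otherwise}.
\end{cases}
\]

\subsection{Flags}\label{subsec:flags}

We call the points of \(\cB:=\bG(k)/\bB(k)\) flags, and write \(g\bB\) for the
flag defined by the reduction of \(g\in\bG(R)\). Any two flags can be written
as \(x=g\bB\) and \(y=gn_w\bB\), for a unique \(w=\pos(x,y)\in W\). Put
\(d(x,y):=|\pos(x,y)|\). For a simple reflection \(s\) with root \(\alpha\),
the \(s\)-panel through \(x=g\bB\) is
\[
\{y\in\cB:\pos(x,y)\in\{1,s\}\}
=\{g\iota_\alpha(a)\bB:a\in\SL_2(R)\}\cong\mathbb P^1(k).
\]
We use two standard consequences of the Bruhat decomposition
\cite[Chapters~5 and~6]{AbramenkoBrown}.
\begin{itemize}
\item[(B1)] If \(x=g\bB\) and \(y=gn_w\bB\), then the flags \(z\) with
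\(d(x,y)=d(x,z)+d(z,y)\) are exactly the flags \(gn_{w_1}\bB\), where
\(w=w_1w_2\) and \(|w|=|w_1|+|w_2|\).
\item[(B2)] Given a flag \(x\) and a panel, the panel contains a flag \(c\)
such that \(d(x,y)=d(x,c)+d(c,y)\) for all \(y\) in the panel.
\end{itemize}

\section{The pair description of \texorpdfstring{$\bG(\WW_2)$}{G(W2)}}
\label{sec:pairs}

We construct a \(\bG(R)\)-equivariant family of \(\Lambda\)-torsors \(P_\xi\),
indexed by \(\xi\in\fg^*\), such that \(1+pX\) acts on \(P_\xi\) as translation
by \(p\xi(X)\). These torsors are additive substitutes for the Weyl lines. Until
Subsection~\ref{subsec:pair-theorem}, the form \(\xi\) is fixed.

\subsection{The torsor attached to a flag}\label{subsec:torsors}

Put
\[
\cB_\xi:=\{g\bB\in\cB:(\bar g^{-1}\xi)|_\fu=0\}.
\]
The following fact goes back, apart from an exception in characteristic two,
to Kac and Weisfeiler \cite{KacWeisfeiler}. We include a proof that covers all
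cases.

\begin{lemma}\label{lem:nonempty}
The set \(\cB_\xi\) is nonempty.
\end{lemma}

\begin{proof}
Let \(\mathcal E\) be the homogeneous vector bundle on the flag variety
associated with the \(\bB\)-module \(\fu^*\). Its rank is the dimension of the
flag variety. The form \(\xi\) defines a section of \(\mathcal E\) whose zero
set is \(\cB_\xi\). The \(\bB\)-modules \(\fu^*\) and \(\fg/\fb\) have the same
composition factors, namely the negative roots. Thus \(\mathcal E\) and the
tangent bundle have the same top Chern class. The degree of this class is the
Euler characteristic \(|W|\), a nonzero integer. Hence every section of
\(\mathcal E\) has a zero.
\end{proof}

For \(x=g\bB\in\cB_\xi\), set
\[
\tau_x:=(\bar g^{-1}\xi)|_\ft\in\ft^*.
\]
This does not depend on \(g\), because \(\bB\) acts trivially on
\(\fb/\fu\). If \(x,y\in\cB_\xi\) and \(\pos(x,y)=w\), then
\begin{equation}\label{eq:tau}
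\tau_y=w^{-1}\tau_x.
\end{equation}

Let \(P_x\) be the \(\Lambda\)-set generated by symbols \(\sym g\), one for
each \(g\in\bG(R)\) with \(g\bB=x\), subject to the relations
\begin{equation}\label{eq:relations}
\sym{(1+pX)gb}=\sym g+p\xi(X)+p\tau_x(\lg b)
\qquad(X\in\fg,\ b\in\bB(R)).
\end{equation}

\begin{lemma}\label{lem:torsor}
For every \(x\in\cB_\xi\), the set \(P_x\) is a \(\Lambda\)-torsor.
\end{lemma}

\begin{proof}
Since \(\bB(R)\to\bB(k)\) is onto, the elements \(g\) with \(g\bB=x\) form a
single double coset \(Kg\bB(R)\). The expression \(p\xi(X)+p\tau_x(\lg b)\) is
a homomorphism on \(K\times\bB(R)\). It therefore suffices to show that it
vanishes when \((1+pX)gb=g\). In that case \(b=1+pZ\), where
\(Z=-\Ad(\bar g)^{-1}X\) lies in \(\fb\). As \(\bar g^{-1}\xi\) vanishes on
\(\fu\), we obtain
\[
\tau_x(\lg b)=(\bar g^{-1}\xi)(Z)=-\xi(X).
\qedhere
\]
\end{proof}

\subsection{The normalizing function}\label{subsec:normalization}

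The torsors \(P_x\) will be compared using right multiplication by \(n_w\). For
\(p=2\), the relation \(n_s^2=\alpha^\vee(-1)\) makes a correction necessary.

\begin{lemma}\label{lem:nu}
There is a function \(\nu:\ft^*\times W\to\Lambda\) with the following
properties, in which \(s\) is the reflection in a simple root \(\alpha\):
\begin{enumerate}
\item \(\nu(\tau,ww')=\nu(\tau,w)+\nu(w^{-1}\tau,w')\) if
\(|ww'|=|w|+|w'|\);
\item \(\nu(\tau,s)+\nu(s\tau,s)+p\tau(\lg\alpha^\vee(-1))=0\);
\item \(\nu(\tau,s)=0\) if \(\tau(h_\alpha)=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
For odd \(p\), take \(\nu=0\) and use \eqref{eq:log-minus-one}. For \(p=2\),
put
\begin{equation}\label{eq:nu0}
\nu_0(\tau,w):=\sum_{\beta\in N(w)}[\tau(h_\beta)]\in R.
\end{equation}
Property (1) follows from \eqref{eq:inversions}, and (3) from
\(N(s)=\{\alpha\}\). If \(a=\tau(h_\alpha)\), then
\((s\tau)(h_\alpha)=-a=a\). The left side of (2) is therefore
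\([a]+[a]+2[a]=0\). When \eqref{eq:star} fails, we take \(\nu=\nu_0\).

Suppose that \(p=2\) and that \(\eta\) is as in \eqref{eq:star}. Regard
\(\eta\) as an element of \(\ft\), and put
\[
\nu(\tau,w):=\nu_0(\tau,w)-[\tau(\eta)]+[(w^{-1}\tau)(\eta)].
\]
The new terms telescope in (1) and cancel in (2). They also cancel in (3),
since \(s\eta=\eta-h_\alpha\). By \eqref{eq:inversions} and induction on
\(|w|\), we have \(\sum_{\beta\in N(w)}h_\beta=\eta-w\eta\). Thus
\(\nu(\tau,w)\) reduces to zero in \(k\), so it lies in \(2R=\Lambda\).
\end{proof}

\begin{remark}
If \(\tau(h_\alpha)\in\F_2\), exponentiating \(\nu_0(\tau,s)\) gives
\(i^{[\tau(h_\alpha)]}\), which has the form of the phase function of the
Clifford gate \(\diag(1,i)\). Correcting the Tits representatives by a product
over an inversion set is a familiar device; compare
\cite[Section~2]{LanglandsShelstad}.
\end{remark}

\subsection{Transport between flags}\label{subsec:transport}

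Let \(x,y\in\cB_\xi\) and \(w=\pos(x,y)\). Choose \(g\in\bG(R)\) with
\(x=g\bB\) and \(y=gn_w\bB\). Let \(\varphi_{y,x}:P_x\to P_y\) be the
isomorphism of torsors given by
\begin{equation}\label{eq:transport}
\varphi_{y,x}\sym g:=\sym{gn_w}+\nu(\tau_x,w).
\end{equation}
The definition is modeled on the normalized intertwining operators between
principal series representations.

\begin{lemma}\label{lem:well-defined}
The map \(\varphi_{y,x}\) does not depend on the choice of \(g\).
\end{lemma}

\begin{proof}
The group \(\bB(k)\cap\bar n_w\bB(k)\bar n_w^{-1}\) is the product of
\(\bT(k)\) and the root subgroups belonging to \(\Phi^+\cap w\Phi^+\). Hence
any other choice has the form \(g'=(1+pX)gtu\), where \(t\in\bT(R)\) and both
\(u\) and \(n_w^{-1}un_w\) lie in \(\bU(R)\). By \eqref{eq:relations},
\[
\begin{aligned}
\sym{g'}&=\sym g+p\xi(X)+p\tau_x(\lg t),\\
\sym{g'n_w}&=\sym{gn_w}+p\xi(X)+p\tau_y(w^{-1}\lg t).
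\end{aligned}
\]
The two increments are equal by \eqref{eq:tau}.
\end{proof}

Lemma~\ref{lem:nu}(1) gives \(\nu(\tau,1)=0\), so \(\varphi_{x,x}\) is the
identity. We prove transitivity first along minimal galleries and then inside
a panel.

\begin{lemma}\label{lem:convex}
Let \(x,y\in\cB_\xi\), and let \(z\in\cB\) satisfy \(d(x,y)=d(x,z)+d(z,y)\).
Then \(z\in\cB_\xi\) and \(\varphi_{y,z}\varphi_{z,x}=\varphi_{y,x}\).
\end{lemma}

\begin{proof}
By (B1), we may write \(x=g\bB\), \(z=gn_{w_1}\bB\), and \(y=gn_w\bB\), where
\(w=w_1w_2\) and \(|w|=|w_1|+|w_2|\). The form \(\bar g^{-1}\xi\) vanishes on
the root spaces belonging to \(\Phi^+\cup w\Phi^+\). If a root
\(\beta\in w_1\Phi^+\) is negative, then \(-\beta\in N(w_1)\subseteq N(w)\), so
\(\beta\in w\Phi^+\). Hence \(w_1\Phi^+\subseteq\Phi^+\cup w\Phi^+\), and
\(z\in\cB_\xi\). Now \eqref{eq:tau}, \eqref{eq:tits}, and
Lemma~\ref{lem:nu}(1) give
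\[
\varphi_{y,z}\varphi_{z,x}\sym g
=\sym{gn_{w_1}n_{w_2}}+\nu(\tau_x,w_1)+\nu(w_1^{-1}\tau_x,w_2)
=\sym{gn_w}+\nu(\tau_x,w).
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:panel}
If \(x,y,z\in\cB_\xi\) lie in one \(s\)-panel, then
\(\varphi_{z,y}\varphi_{y,x}=\varphi_{z,x}\).
\end{lemma}

\begin{proof}
Let \(\alpha\) be the simple root of \(s\), and write \(\iota=\iota_\alpha\).
The cases \(x=y\) and \(y=z\) are trivial. Otherwise, choose \(g\) with
\(x=g\bB\) and \(y=gn_s\bB\). If \(z=x\), then
\[
\varphi_{x,y}\varphi_{y,x}\sym g
=\sym{g\alpha^\vee(-1)}+\nu(\tau_x,s)+\nu(s\tau_x,s)=\sym g,
\]
by \eqref{eq:relations} and Lemma~\ref{lem:nu}(2).

Suppose that \(x,y,z\) are distinct. Consider the linear form
\[
\xi':=(\bar g^{-1}\xi)\circ d\iota
\]
on \(\mathfrak{sl}_2(k)\). Since \(x,y,z\in\cB_\xi\), it vanishes on the
nilradicals of three distinct Borel subgroups of \(\SL_2\). These are spanned
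by
\[
\begin{pmatrix}0&1\\0&0\end{pmatrix},
\qquad
\begin{pmatrix}0&0\\1&0\end{pmatrix},
\qquad
\begin{pmatrix}-c&1\\-c^2&c\end{pmatrix}
\]
for some \(c\in k^\times\). The three matrices span \(\mathfrak{sl}_2(k)\) in
every characteristic, so \(\xi'=0\). In particular, \(\tau_v(h_\alpha)=0\) for
each \(v\in\{x,y,z\}\): if \(v=g\iota(a)\bB\), then
\(\tau_v(h_\alpha)=\xi'(\Ad(\bar a)\diag(1,-1))\).

For \(v\in\{x,y,z\}\), choose \(a\in\SL_2(R)\) with \(v=g\iota(a)\bB\), and put
\(\epsilon_v:=\sym{g\iota(a)}\). Any other choice has the form \((1+pZ)ab\),
with \(Z\in\mathfrak{sl}_2(k)\) and \(b\in\SL_2(R)\) upper triangular. By
\eqref{eq:relations}, it changes \(\epsilon_v\) by
\(p\xi'(Z)+p\tau_v(\lg\iota(b))\). This is zero, because
\(\lg\iota(b)\in kh_\alpha\). Thus \(\epsilon_v\) does not depend on \(a\).

If \(v,v'\in\{x,y,z\}\) are distinct, the double transitivity of \(\SL_2(k)\)
on \(\mathbb P^1(k)\) gives \(a\in\SL_2(R)\) with \(v=g\iota(a)\bB\) and
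\(v'=g\iota(a)n_s\bB\). Since \(n_s\) lies in \(\iota(\SL_2(R))\),
Lemma~\ref{lem:nu}(3) yields
\[
\varphi_{v',v}(\epsilon_v)=\sym{g\iota(a)n_s}+\nu(\tau_v,s)=\epsilon_{v'}.
\]
Hence both \(\varphi_{z,y}\varphi_{y,x}\) and \(\varphi_{z,x}\) send
\(\epsilon_x\) to \(\epsilon_z\).
\end{proof}

\begin{proposition}\label{prop:transitivity}
For all \(x,y,z\in\cB_\xi\), one has
\(\varphi_{z,y}\varphi_{y,x}=\varphi_{z,x}\).
\end{proposition}

\begin{proof}
We use induction on \(d(y,z)\), the case \(y=z\) being trivial. If
\(d(y,z)=1\), let \(c\) be the flag given by (B2) for \(x\) and the panel
containing \(y\) and \(z\). Lemma~\ref{lem:convex} shows that \(c\in\cB_\xi\)
and that
\[
\varphi_{y,x}=\varphi_{y,c}\varphi_{c,x},
\qquad
\varphi_{z,x}=\varphi_{z,c}\varphi_{c,x}.
\]
The claim follows from Lemma~\ref{lem:panel}, applied to \(c,y,z\).

If \(d(y,z)\geq2\), use (B1) to choose \(z'\neq y,z\) with
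\(d(y,z)=d(y,z')+d(z',z)\). By Lemma~\ref{lem:convex}, this flag lies in
\(\cB_\xi\). The same lemma and two applications of the induction hypothesis
give
\[
\varphi_{z,y}\varphi_{y,x}
=\varphi_{z,z'}\varphi_{z',y}\varphi_{y,x}
=\varphi_{z,z'}\varphi_{z',x}
=\varphi_{z,x}.
\qedhere
\]
\end{proof}

\subsection{The phase functions}\label{subsec:pair-theorem}

We now let \(\xi\) vary, and write \(P_{\xi,x}\) and \(\tau_{\xi,x}\) for
\(P_x\) and \(\tau_x\). Define
\[
P_\xi:=\Bigl\{(\epsilon_x)\in\prod_{x\in\cB_\xi}P_{\xi,x}:
\varphi_{y,x}(\epsilon_x)=\epsilon_y\text{ for all }x,y\in\cB_\xi\Bigr\}.
\]
By Lemma~\ref{lem:nonempty} and Proposition~\ref{prop:transitivity}, this is a
\(\Lambda\)-torsor.

\begin{theorem}\label{thm:additive}
There are functions \(l_g:\fg^*\to\Lambda\), for \(g\in\bG(R)\), such that
\begin{equation}\label{eq:additive}
l_{gh}(\xi)=l_g(\bar h\xi)+l_h(\xi),
\qquad
l_{1+pX}(\xi)=p\xi(X).
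\end{equation}
If \(p\) is odd, they can be chosen so that \(l_g(a\xi)=a\,l_g(\xi)\) for all
\(a\in\F_p^\times\).
\end{theorem}

\begin{proof}
Let \(h\in\bG(R)\). Then \(\bar h\cB_\xi=\cB_{\bar h\xi}\) and
\(\tau_{\bar h\xi,\bar hx}=\tau_{\xi,x}\). Hence the rule
\(\sym g\mapsto\sym{hg}\) respects \eqref{eq:relations} and defines an
isomorphism of torsors \(P_{\xi,x}\to P_{\bar h\xi,\bar hx}\). It commutes with
the maps \eqref{eq:transport}, because \(\bar h\) preserves relative positions.
We obtain an action of \(\bG(R)\) on \(\bigsqcup_\xi P_\xi\) by isomorphisms of
torsors. By \eqref{eq:relations}, the element \(1+pX\) acts on \(P_\xi\) as
translation by \(p\xi(X)\).

Choose a point \(b_\xi\in P_\xi\) for each \(\xi\), and define \(l_g\) by
\[
g\cdot b_\xi=b_{\bar g\xi}+l_g(\xi).
\]
Then \eqref{eq:additive} holds. If \(p\) is odd, \(\Lambda\) is an
\(\F_p\)-vector space, and we replace \(l_g(\xi)\) by
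\[
\frac1{p-1}\sum_{a\in\F_p^\times}a^{-1}l_g(a\xi).
\]
This preserves \eqref{eq:additive} and gives the last assertion.
\end{proof}

Extend the character \(pa\mapsto\psi(a)\) of the subgroup
\(p\WW_2\subseteq\Lambda\) to a character \(\Psi\) of \(\Lambda\). For
\(g\in\bG(\WW_2)\), put
\[
\lambda_g:=\Psi\circ l_g|_V\in\Map(V,U(1)).
\]

\begin{theorem}\label{thm:pair}
The assignment \(g\mapsto(\bar g,\lambda_g)\) is an injective homomorphism
\[
\bG(\WW_2)\longrightarrow\cP
\]
that sends \(1+pX\) to \((1,\psi_X)\). If \eqref{eq:star} holds, the values of
\(\lambda_g\) are \(p\)-th roots of unity, and
\(\lambda_g(a\xi)=\lambda_g(\xi)^a\) for \(a\in\F_p^\times\). Otherwise, they
are fourth roots of unity.
\end{theorem}

\begin{proof}
Applying \(\Psi\) to \eqref{eq:additive} gives
\(\lambda_{gh}=\lambda_g^{\bar h}\lambda_h\) and \(\lambda_{1+pX}=\psi_X\). An
element of the kernel has the form \(1+pX\) with \(\psi_X=1\), so it is trivial.
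The remaining assertions follow from the exponent of \(\Lambda\) and the last
part of Theorem~\ref{thm:additive}.
\end{proof}

\begin{remark}\label{rem:pinned}
Let \(\Theta\) be a finite group of automorphisms of \(\bG_R\) that preserve
the pinning, and require the element \(\eta\) in \eqref{eq:star} to be fixed by
\(\Theta\). Each \(\theta\in\Theta\) commutes with \(\lg\) and satisfies
\(\theta(n_w)=n_{\theta(w)}\) and \(\nu(\theta\tau,\theta(w))=\nu(\tau,w)\).
Therefore \(\sym g\mapsto\sym{\theta(g)}\) extends the action on
\(\bigsqcup_\xi P_\xi\) to \(\bG(R)\rtimes\Theta\). The theorems below use only
smoothness and Theorem~\ref{thm:additive}. They consequently hold for every
smooth affine group scheme over \(\WW\) that becomes \(\bG_R\rtimes\Theta\)
over \(R\). This includes the full even orthogonal groups and \(L\)-groups.
\end{remark}

\section{Group algebras and irreducible representations}\label{sec:algebras}

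By Fourier transform, a phase function on \(V\) is a unit in the group algebra
of \(\fg_0\). We use these units to compare group algebras, and then describe
the effect on irreducible representations in length two.

\subsection{Rings with a common quotient}\label{subsec:rings}

Let \(r\geq1\). Let \(\fo\) and \(\fo'\) be local principal ideal rings of
length \(r+1\), with maximal ideals \(\fm\) and \(\fm'\) and residue field
\(\F_q\). Both are canonically \(\WW\)-algebras. Assume that there is an
isomorphism of \(\WW\)-algebras
\begin{equation}\label{eq:close}
\fo/\fm^r\cong\fo'/\fm'^{\,r}.
\end{equation}
For \(r=1\) this is automatic. Choose generators \(\pi\) of \(\fm\) and
\(\pi'\) of \(\fm'\) whose classes correspond under \eqref{eq:close}. Since
\(\fo=\WW[\pi]\), we have \(p=f(\pi)\) for some \(f\in z\WW[z]\). By
\eqref{eq:close}, there is \(c\in\F_q\) such that
\[
p=f(\pi')+[c]\pi'^{\,r}\quad\text{in }\fo'.
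\]
Form the fiber product \(D:=\fo\times_{\F_q}\WW_2\) and its ideal
\[
J:=\{(-[ac]\pi^r,pa):a\in\F_q\}.
\]

\begin{lemma}\label{lem:rings}
There is an isomorphism of \(\WW\)-algebras \(D/J\cong\fo'\) that sends the
class of \((\pi,0)\) to \(\pi'\).
\end{lemma}

\begin{proof}
Put \(E:=\WW[z]/(p-f(z)-[c]z^r,\ z^{r+1})\). Then \(E/zE=\F_q\), so \(E\) has
at most \(q^{r+1}\) elements. It maps onto \(\fo'\), and hence \(E\cong\fo'\).

Let \(z_0:=(\pi,0)\in D\). We have \(z_0^{r+1}=0\) and \(p-f(z_0)=(0,p)\).
The second identity shows that \(z_0\) generates \(D\) as a \(\WW\)-algebra,
and that
\[
p-f(z_0)-[c]z_0^r=(-[c]\pi^r,p)\in J.
\]
Thus \(z\mapsto z_0\) defines a surjection \(E\to D/J\). It is bijective, since
\(D\) has \(q^{r+2}\) elements and \(J\) has \(q\).
\end{proof}

Consequently, there is a surjection
\begin{equation}\label{eq:fiber-product}
\bG(D)=\bG(\fo)\times_{\bG(\F_q)}\bG(\WW_2)\longrightarrow\bG(\fo').
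\end{equation}
Its kernel consists of the pairs \((1+\pi^r(-cX),\,1+pX)\) with
\(X\in\fg_0\), and it sends \((1+\pi^rX,1)\) to \(1+\pi'^{\,r}X\).

\subsection{The isomorphism of group algebras}\label{subsec:isomorphism}

For \(\xi\in V\) and \(h\in\bG(\WW_2)\), define elements of \(\C[\bG(\fo)]\) by
\[
e_\xi:=\frac1{|\fg_0|}\sum_{X\in\fg_0}\psi(-\xi(X))\,(1+\pi^rX),
\qquad
u_h:=\sum_{\xi\in V}\lambda_h(c\xi)\,e_\xi.
\]
The \(e_\xi\) are the primitive idempotents in the group algebra of
\(1+\pi^r\fg_0\). They satisfy \(ge_\xi g^{-1}=e_{\bar g\xi}\) for
\(g\in\bG(\fo)\).

\begin{theorem}\label{thm:group-algebra}
Let \(\bG\) be a reductive group scheme over \(\WW\), and let \(\fo\) and
\(\fo'\) be local principal ideal rings of length \(r+1\geq2\) with residue
field \(\F_q\) that satisfy \eqref{eq:close}. Then \((g,h)\mapsto gu_h\)
induces an isomorphism of algebras
\[
\cO[\bG(\fo')]\xrightarrow{\ \sim\ }\cO[\bG(\fo)].
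\]
In particular, \(\C[\bG(\fo')]\cong\C[\bG(\fo)]\).
\end{theorem}

\begin{proof}
We first check that \(u_h\) has coefficients in \(\cO\). For \(p=2\) this is
immediate from Theorem~\ref{thm:pair}. For odd \(p\), the coefficients lie in
\(\Z[1/p,\zeta_p]\), where \(\zeta_p\) is a primitive \(p\)-th root of unity.
The automorphism \(\zeta_p\mapsto\zeta_p^a\) sends \(e_\xi\) to \(e_{a\xi}\)
and \(\lambda_h(c\xi)\) to \(\lambda_h(ca\xi)\). It therefore fixes \(u_h\), and
the coefficients lie in \(\Z[1/p]\). The same argument applies to
\(u_h^{-1}=\sum_\xi\lambda_h(c\xi)^{-1}e_\xi\).

Let \((g,h),(g',h')\in\bG(D)\). Since \(\bar g'=\bar h'\),
Theorem~\ref{thm:pair} gives
\[
gu_h\,g'u_{h'}
=gg'\sum_{\xi\in V}\lambda_h(\bar h'c\xi)\lambda_{h'}(c\xi)\,e_\xi
=gg'u_{hh'}.
\]
Thus \((g,h)\mapsto gu_h\) is a homomorphism
\(\bG(D)\to\cO[\bG(\fo)]^\times\). Moreover,
\[
u_{1+pX}=\sum_{\xi\in V}\psi(\xi(cX))\,e_\xi=1+\pi^r(cX),
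\]
so this homomorphism is trivial on the kernel of \eqref{eq:fiber-product}. It
induces an algebra homomorphism \(\cO[\bG(\fo')]\to\cO[\bG(\fo)]\).

Both algebras are graded by \(\bG(\fo/\fm^r)\cong\bG(\fo'/\fm'^{\,r})\), and
the homomorphism respects the gradings. On the identity components it is the
isomorphism \(1+\pi'^{\,r}X\mapsto1+\pi^rX\). Every other component is free of
rank one over the identity component, and any unit that it contains is a
generator. Since units are sent to units, the homomorphism is bijective on
each component.
\end{proof}

\begin{corollary}\label{cor:length-two}
For every finite field \(\F_q\) and every reductive group scheme \(\bG\) over
\(\WW(\F_q)\),
\[
\C[\bG(\WW_2)]\cong\C[\bG(\F_q[t]/t^2)].
\]
The same holds over any algebraically closed field of characteristic different
from \(p\), and over \(\Q\) if \eqref{eq:star} holds.
\end{corollary}

\begin{proof}
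Apply Theorem~\ref{thm:group-algebra} with \(r=1\), \(\fo=\F_q[t]/t^2\), and
\(\fo'=\WW_2\), and extend scalars.
\end{proof}

\begin{remark}
For every \(r\), the theorem applies to \(\F_p[t]/t^{r+1}\) and
\(\Z[z]/(z^r-p,\,z^{r+1})\), which have characteristics \(p\) and \(p^2\).
Reductivity cannot be replaced by smoothness, even for \(r=1\). Indeed, give
affine three-space over \(\Z\) the group law
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+pxy').
\]
Its points over \(\F_p[t]/t^2\) form an abelian group, while its points over
\(\Z/p^2\Z\) do not.
\end{remark}

\subsection{Irreducible representations in length two}
\label{subsec:irreducibles}

In Corollary~\ref{cor:length-two} we may take \(\pi=t\), \(\pi'=p\), \(f=0\),
and \(c=1\). The isomorphism is then \(g\mapsto\bar gu_g\), where
\(\bG(\F_q)\) is viewed as a subgroup of \(\bG(\F_q[t]/t^2)\). Pulling back a
representation \((M,\rho)\) of the split group gives a representation
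\(\cF(M)\) of \(\bG(\WW_2)\) on the same space. On the weight space
\(M_\xi=\rho(e_\xi)M\), it is given by
\begin{equation}\label{eq:functor}
g\cdot m=\lambda_g(\xi)\,\rho(\bar g)m.
\end{equation}
This is the formula that defines the functor of \cite[Section~3.2]{Galindo}.
The next theorem, with its proof, is the analogue of
\cite[Sections~4.1 and~4.3]{Galindo}.

For \(\xi\in V\), let \(G_\xi\) be its stabilizer in \(\bG(\F_q)\). The
preimage \(I_\xi\) of \(G_\xi\) in \(\bG(\WW_2)\) is the inertia subgroup of
the character \(\chi_\xi(1+pX):=\psi(\xi(X))\). For each \(\zeta\) in the orbit
of \(\xi\), choose \(T_\zeta\in\bG(\F_q)\) with \(T_\zeta\xi=\zeta\).

\begin{theorem}\label{thm:irreducibles}
The formula \(\widehat\chi_\xi(g):=\lambda_g(\xi)\) defines a linear character
of \(I_\xi\) that extends \(\chi_\xi\). As \(\xi\) runs over representatives of
the coadjoint orbits and \(\sigma\) runs over \(\Irr(G_\xi)\), the
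representations
\[
\Pi(\xi,\sigma):=\Ind_{I_\xi}^{\bG(\WW_2)}(\widehat\chi_\xi\otimes\sigma)
\]
give each irreducible representation of \(\bG(\WW_2)\) exactly once. Their
characters are
\[
\chi_{\Pi(\xi,\sigma)}(g)
=\sum_{\substack{\zeta\in\bG(\F_q)\xi\\ \bar g\zeta=\zeta}}
\lambda_g(\zeta)\,\chi_\sigma(T_\zeta^{-1}\bar gT_\zeta).
\]
\end{theorem}

\begin{proof}
For \(g,h\in I_\xi\), Theorem~\ref{thm:pair} gives
\(\lambda_{gh}(\xi)=\lambda_g(\xi)\lambda_h(\xi)\) and
\(\lambda_{1+pX}(\xi)=\psi(\xi(X))\). This is the first assertion.

By the little-group method \cite[Section~8.2]{SerreRep}, the irreducible
representations \(M\) of the split group are indexed by the same pairs
\((\xi,\sigma)\). The weights of \(M\) form the orbit of \(\xi\), and \(G_\xi\)
acts on \(M_\xi\) by \(\sigma\). By \eqref{eq:functor}, the group
\(\bG(\WW_2)\) permutes the weight spaces of \(\cF(M)\) transitively, and
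\(I_\xi\) acts on \(M_\xi\) by \(\widehat\chi_\xi\otimes\sigma\). Hence
\(\cF(M)\cong\Pi(\xi,\sigma)\). The classification follows because \(\cF\) is
pullback along an isomorphism of algebras. Finally, the trace of \(g\) is the
sum of its traces on the spaces \(M_\zeta\) with \(\bar g\zeta=\zeta\), and
\eqref{eq:functor} gives the stated terms.
\end{proof}

\begin{remark}
For Clifford groups, all phase functions are quadratic with respect to one
bicharacter, and this makes the functor of \cite{Galindo} a tensor equivalence.
That part of the theory has no analogue here. For example, \(\SL_2(\Z/4\Z)\)
has a linear character of order four, whereas \(\SL_2(\F_2[t]/t^2)\) is
generated by involutions. The two groups therefore have different character
tables and different rational group algebras. In particular, \eqref{eq:star}
cannot be omitted from the last assertion of Corollary~\ref{cor:length-two}.
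\end{remark}

\section{Lifting homomorphisms modulo \texorpdfstring{$p^2$}{p2}}
\label{sec:lifting}

For groups that satisfy duality in dimension two, the obstruction to lifting
through \eqref{eq:intro-extension} is detected by invariant linear forms.
Theorem~\ref{thm:additive} computes its image under each such form.

\subsection{The obstruction class}\label{subsec:obstruction}

Let \(\Gamma\) be a discrete or profinite group, and let
\(\rho:\Gamma\to\bG(\F_q)\) be a continuous homomorphism. Compose \(\rho\) with
a set-theoretic section of \(\bG(\WW_2)\to\bG(\F_q)\) to obtain a map
\(\widetilde\rho\), and write
\begin{equation}\label{eq:obstruction}
\widetilde\rho(\gamma)\widetilde\rho(\gamma')
=\bigl(1+p\,o(\gamma,\gamma')\bigr)\widetilde\rho(\gamma\gamma').
\end{equation}
The class \([o]\in H^2(\Gamma,\fg_0)\) vanishes exactly when \(\rho\) lifts to
a continuous homomorphism \(\Gamma\to\bG(\WW_2)\).

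By \eqref{eq:additive}, the map \(f_\xi(g):=l_g(\xi)\) is a homomorphism
\(I_\xi\to\Lambda\), for every \(\xi\in V\). Its reduction modulo \(pR\) is a
homomorphism
\[
\kappa_\xi:G_\xi\longrightar\rightarrow k,
\]
which is zero when \eqref{eq:star} holds. When \eqref{eq:star} fails, it is
given by
\begin{equation}\label{eq:kappa}
\kappa_\xi(T)=\sum_{\beta\in N(w)}\tau_x(h_\beta),
\qquad w=\pos(x,Tx),
\end{equation}
for any \(x\in\cB_\xi\). Indeed, the symbols \(\sym g\) all define the same
point of \(P_x\) modulo \(pR\). These points are permuted by \(I_\xi\), and
\(\varphi_{Tx,x}\) displaces them by the reduction of \eqref{eq:nu0}.

\begin{lemma}\label{lem:obstruction}
Let \(\xi\in V\) be fixed by \(\rho(\Gamma)\). Then the class of
\(\xi\circ o\) in \(H^2(\Gamma,k)\) is the image of
\(\kappa_\xi\circ\rho\in H^1(\Gamma,k)\) under the connecting homomorphism of
the sequence of trivial \(\Gamma\)-modules
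\[
0\longrightarrow k\xrightarrow{\ p\ }R\longrightarrow k\longrightarrow0.
\]
\end{lemma}

\begin{proof}
The map \(\widetilde\rho\) takes values in \(I_\xi\). Applying \(f_\xi\) to
\eqref{eq:obstruction} gives
\[
p\,\xi(o(\gamma,\gamma'))
=f_\xi(\widetilde\rho(\gamma))+f_\xi(\widetilde\rho(\gamma'))
-f_\xi(\widetilde\rho(\gamma\gamma')).
\]
The right side is the coboundary of a cochain that lifts
\(\kappa_\xi\circ\rho\).
\end{proof}

Since \(\F_q\) is a direct summand of \(k\), the class of \(\xi\circ o\)
vanishes in \(H^2(\Gamma,\F_q)\) if and only if it vanishes in
\(H^2(\Gamma,k)\).

\subsection{Surface groups}\label{subsec:surface}

Let \(\Gamma\) be the fundamental group of a closed orientable surface of genus
at least one.

\begin{theorem}\label{thm:surface}
For every reductive group scheme \(\bG\) over \(\WW\), every homomorphism
\(\Gamma\to\bG(\F_q)\) lifts to \(\bG(\WW_2)\). In particular, any two
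commuting elements of \(\bG(\F_q)\) have commuting lifts.
\end{theorem}

\begin{proof}
Poincar\'e duality identifies \(H^2(\Gamma,M)\) with the coinvariants
\(M_\Gamma\), naturally in \(M\). Hence \(p:k\to R\) is injective on \(H^2\),
and the connecting homomorphism of Lemma~\ref{lem:obstruction} is zero. Thus
\([o]\in(\fg_0)_\Gamma\) is annihilated by every \(\xi\in V^\Gamma\). Since
\(V^\Gamma\) is the dual of \((\fg_0)_\Gamma\), we conclude that \([o]=0\). The
last assertion is the case of genus one.
\end{proof}

\begin{corollary}\label{cor:classes}
The groups \(\bG(\WW_2)\) and \(\bG(\F_q[t]/t^2)\) have the same number of
conjugacy classes above each conjugacy class of \(\bG(\F_q)\).
\end{corollary}

\begin{proof}
Fix \(T\in\bG(\F_q)\), with centralizer \(C\). In either group, the lifts of
\(T\) modulo conjugation by the kernel form a torsor under
\(\fg_0/(\Ad(T)-1)\fg_0\). The group \(C\) acts on this torsor by affine maps
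whose linear parts come from the adjoint action. Its orbits are the conjugacy
classes above the class of \(T\). Every \(S\in C\) has a fixed point, because
\(S\) and \(T\) have commuting lifts. It therefore has as many fixed points as
its linear part, and Burnside's lemma gives the same number of orbits for both
groups.
\end{proof}

\subsection{Local Galois groups}\label{subsec:galois}

Let \(F\) be a nonarchimedean local field of any characteristic and any
residue characteristic, with absolute Galois group \(\Gamma_F\). Choose
\(\gamma_{-1}\in\Gamma_F\) whose image in \(\Gamma_F^{\mathrm{ab}}\)
corresponds to \(-1\in F^\times\) under the reciprocity map.

\begin{theorem}\label{thm:galois}
Let \(\bG\) be a reductive group scheme over \(\WW\), and let
\(\rho:\Gamma_F\to\bG(\F_q)\) be a continuous homomorphism.
\begin{enumerate}
\item If \eqref{eq:star} holds, or if \(F\) has characteristic \(p\), then
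\(\rho\) lifts to \(\bG(\WW_2)\).
\item Otherwise, \(\rho\) lifts to \(\bG(\WW_2)\) if and only if
\[
\kappa_\xi(\rho(\gamma_{-1}))=0
\]
for every \(\xi\in V\) fixed by \(\rho(\Gamma_F)\), where \(\kappa_\xi\) is
given by \eqref{eq:kappa}. This condition holds whenever \(-1\) is a square in
\(F\).
\end{enumerate}
\end{theorem}

\begin{proof}
If \(F\) has characteristic \(p\), then \(H^2(\Gamma_F,\fg_0)=0\)
\cite[Chapter~II, Section~2.2]{SerreGalois}. Assume that the characteristic of
\(F\) is not \(p\). For odd \(p\), the degree of \(F(\mu_p)/F\) is prime to
\(p\), so restriction to \(F(\mu_p)\) is injective on \(H^2(\Gamma_F,\fg_0)\).
We may therefore assume that \(\mu_p\subseteq F\). Local Tate duality
\cite[Chapter~II, Section~5.2]{SerreGalois} then says that the pairing
\[
H^2(\Gamma_F,\fg_0)\times\Hom(\fg_0,\F_p)^{\Gamma_F}
\longrightarrow H^2(\Gamma_F,\F_p)\cong\F_p
\]
is perfect. Every invariant homomorphism \(\fg_0\to\F_p\) has the form
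\(\Tr_{\F_q/\F_p}\circ\,\xi\) with \(\xi\in V^{\Gamma_F}\). Hence \([o]=0\) if
and only if \([\xi\circ o]=0\) for all such \(\xi\). By
Lemma~\ref{lem:obstruction}, this holds exactly when every
\(\kappa_\xi\circ\rho\) lifts to a continuous homomorphism \(\Gamma_F\to R\).
Under \eqref{eq:star} we have \(\kappa_\xi=0\), which proves (1).

In case (2) we have \(p=2\), and \(R\) is a free \(\Z/4\Z\)-module. After
choosing a basis, we may consider each coordinate
\(\chi:\Gamma_F\to\Z/2\Z\) of \(\kappa_\xi\circ\rho\) separately. The
obstruction to lifting \(\chi\) to \(\Z/4\Z\) is
\[
\chi\cup\chi=\chi\cup(-1)\in H^2(\Gamma_F,\Z/2\Z)\cong\Z/2\Z,
\]
where \((-1)\) denotes the Kummer class. By local class field theory, this
element is \(\chi(\gamma_{-1})\). The criterion follows. If \(-1\) is a square
in \(F\), its Kummer class is zero.
\end{proof}

\begin{remark}
The condition in Theorem~\ref{thm:galois}(2) can fail. Take \(\bG=\SL_2\),
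\(q=2\), and \(F=\Q_3\), and let \(\rho\) identify the Galois group of
\(\Q_3(\sqrt3)/\Q_3\) with a subgroup of order two in \(\SL_2(\F_2)\).
Composing a lift of \(\rho\) with a surjection \(\SL_2(\Z/4\Z)\to\Z/4\Z\) would
embed \(\Q_3(\sqrt3)\) in a cyclic quartic extension of \(\Q_3\). This is
impossible, because \(-1\) is not a norm from \(\Q_3(\sqrt3)\).
\end{remark}

\end{document}
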